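# On Trading Around the Entry Price: Inverse Cubic Law, Long Memory and Rough Volatility from One Class of Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matassini and Franci found by simulation that one class of traders, limited in gain, loss and waiting time, can produce fat tails and clustered volatility. We prove a much stronger statement for a reduced market with these three limits, in which traders supply liquidity at the price where they entered. The price is a martingale. Returns obey the inverse cubic law, and their moments scale with exponents $\min(q/2,(q+3)/4)$. Squared returns have long memory with Hurst exponent $7/8$. The log-volatility is rough with exponent $1/4$, and past trends predict volatility while volatility does not predict future trends. The scaling ranges grow without bound with the size of the market. No input follows a power law, no parameter is tuned to a critical value, and the exponents do not depend on how the limits are distributed among traders. When only a common time limit is imposed, the normalized return converges to a Student law with exactly three degrees of freedom.

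## Introduction

Prices of very different assets share several quantitative regularities [1]. Returns are almost uncorrelated, and the probability of a return beyond $x$ standard deviations decays roughly as $x^{-3}$ [2]. Volatility correlations decay as a small power of the lag, and high moments of returns scale anomalously. At short lags the volatility is rougher than Brownian motion [3]. Price series are also asymmetric under time reversal, which is known as the Zumbach effect [4].

Matassini and Franci [5] argued that fat tails and clustered volatility need neither several classes of agents nor a fundamental value. Their traders have a target price, a stop-loss price and a time threshold. The evidence is numerical, no tail exponent is determined, and wealth is given a Zipf distribution from the start. Glattfelder [6] has recently simulated a closed market with the same three exit rules and light-tailed wealth. Maslov's order book [7] also generates fat tails and volatility memory, but its price is subdiffusive.

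The leading analytical theories obtain their exponents from an assumed power law. The cubic law has been derived from a Zipf law for fund sizes [8]. The solvable model of Sato, Fujiwara and Kanazawa [9] combines diffusive prices, power-law returns and clustering, starting from power-law metaorders. Rough volatility has been derived from nearly unstable Hawkes processes with a power-law kernel [10, 11], and a quadratic version adds the Zumbach effect [12]. Ramachandran [13] obtains such a kernel from market makers whose volumes follow a power law in their horizons, again near instability.

Here all the regularities listed above are proved in one market, with neither a power-law input nor a critical parameter. To our knowledge, no earlier microscopic model has been proved to generate rough volatility without such an input, or to have all these properties together.

Several ingredients are borrowed. Price changes are order flow divided by depth [14], and large returns come from thin liquidity [15]. Depth is known to peak at support and resistance levels [16]. Local times have been used to describe order books [17], and volatility depending on the occupation measure of the price is studied in [18]. Brownian local time at the current position appears in [19]. Random-walk return times were proposed as a source of volatility memory in [20], and Student laws have long been obtained as Gaussian mixtures [21].

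In our model the depth is essentially the number of recent visits of the price to its current level. A fraction proportional to $d$ of all visits finds a depth below $d$. At depth $d$ it takes about $d^2$ trades to leave the level. Returns above $1/d$ therefore occur in a fraction of trades proportional to $d^3$. The following sections define the market, prove its properties and discuss the parameters.

## The model

Fix integers $L$ and $\kappa\ge1$. There is one stock and there are $N>\kappa L^2$ traders, all following the same rules. The log-price $X_t$ is measured in units of the spacing between price levels, and $t$ counts trades (ticks). A *round* is the period in which the price moves from one integer level to a neighbouring one.

A trader is at times *free* and at times *anchored*. An anchored trader carries the following data.

- An entry level, the price at which he became anchored.
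- A desired gain $g$ and a maximum loss $l$, both in $\{L,L+1,\dots,\infty\}$.
- An integer threshold $T$, counted in rounds, with $L^2\le T\le\kappa L^2$.

The *mark* $(g,l,T)$ is drawn independently at each entry from an arbitrary fixed law on this set. Round $k$ starts at an integer level $S_k$ and proceeds as follows.

- A trader who entered in round $j$ becomes free if $S_k-S_j\ge g$, or $S_k-S_j\le-l$, or $k-j\ge T$.
- One free trader becomes anchored at $S_k$.
- The traders anchored at $S_k$ make the market. Their number $D_k\ge1$ is the *depth*. At price $X$ each is willing to have sold $X-S_k$ shares during the round, a negative amount being a purchase.
- At each tick a free trader sends a market order for one share, with an independent fair sign $\varepsilon_t$. The price clears the market.
- The round ends when $X$ reaches $S_k\pm1$, and this level is $S_{k+1}$.

Clearing means that $D_k(X-S_k)$ equals the net order flow since the round began. Hence

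$$r_t:=X_{t+1}-X_t=\sigma_t\varepsilon_t,\qquad \sigma_t=1/D_k\quad\text{for $t$ in round $k$}.\tag{1}$$

This is a reduced model and not the program simulated in [5]. Media, acquaintances and budgets are omitted. A trader who reaches a limit simply rejoins the senders of market orders. Entries and thresholds follow the clock of price changes, a form of the intrinsic time used in [6].

Let $\theta_k$ be the number of ticks in round $k$. It is the exit time of a simple random walk from $(-D_k,D_k)$, and the exit side is fair and independent of it. So $S$ is a simple random walk independent of the marks. Given $S$ and the marks, the $\theta_k$ are independent, with mean $D_k^2$ and second moment $(5D_k^4-2D_k^2)/3\le2D_k^4$. By the Paley–Zygmund inequality, for any finite set of rounds,

$$\sum\theta_k\ge\tfrac12\sum D_k^2\quad\text{with conditional probability at least }\tfrac18.\tag{2}$$

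The state at the start of a round depends only on the last $\kappa L^2$ steps and marks. The market therefore has a unique stationary regime, which gives the time averages of every run.

Write $P^\circ$ for the stationary law seen from the start of a round, and $P$ for the stationary law in ticks. In both cases tick $0$ lies in round $0$, and $S_0=0$. The cycle formula for an observable $F_t$ of the run seen from tick $t$ is

$$EF_0=v^2E^\circ\sum_{t\in\text{round }0}F_t,\qquad v^2:=1/E^\circ D_0^2.\tag{3}$$

In particular $EF=v^2E^\circ[D_0^2F]$ if $F$ depends only on $S$ and the marks, and $E\sigma_0^2=v^2$. Under $P$ the conditional laws of $\theta_1,\theta_2,\dots$ are unchanged, while $\theta_0$ is size-biased and has conditional mean at most $2D_0^2$.

## Stationary Runs

For an integer $\tau\ge1$ put

$$R_\tau=X_\tau-X_0,\qquad Z_\tau=\frac{R_\tau}{v\sqrt\tau},\qquad V_\tau=\sum_{s=0}^{\tau-1}r_s^2,\qquad \rho(\tau)=\mathrm{Corr}(r_0^2,r_\tau^2),\qquad u=\frac{\tau}{L^4}.$$

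The letters $c,C$ denote positive constants that depend only on $\kappa$ and on the order of any moment involved. The sign $\asymp$ means that two-sided bounds hold with such constants.

**Theorem.** *There are $L_0$, $C_0$ and $u_0\in(0,1)$, depending only on $\kappa$, such that the following hold under $P$ for all $L\ge L_0$, all laws of the marks and all $1\le\tau\le u_0L^4$.*

*(a) Efficiency. $X$ is a martingale, $ER_\tau^2=v^2\tau$, and $v\asymp1/L$.*

*(b) Long memory.*
$$\rho(\tau)\ge c\tau^{-1/4},\qquad \frac1\tau\sum_{s=0}^{\tau-1}\rho(s)\le C\tau^{-1/4},\qquad \mathrm{Var}\,V_\tau\asymp\tau^{7/4}\,\mathrm{Var}\,r_0^2 .$$

*(c) Inverse cubic law. $P(|Z_\tau|>x)\asymp x^{-3}$ for $1\le x\le(u_0/u)^{1/4}$. The upper bound holds for all $x>0$.*

*(d) Multiscaling.*
$$E|Z_\tau|^q\asymp\begin{cases}1,&0<q<3,\\ \log(1/u),&q=3,\\ u^{-(q-3)/4},&q>3.\end{cases}$$

*(e) Rough volatility. If $\tau\ge C_0L^2$, then*
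$$E|\log\sigma_\tau-\log\sigma_0|^q\asymp u^{q/4}\qquad(0<q<3/2),$$
*and $\mathrm{Corr}(|r_0|,|r_\tau|)\ge1-Cu^{1/20}$.*

*(f) Time asymmetry. For $2\le n\le L^2/16$,*
$$\mathrm{Cov}\big(\sigma_0^2,(S_0-S_{-n})^2\big)\ge c\,v^2n\,\frac{\sqrt n}{L},\qquad \mathrm{Cov}\big(\sigma_0^2,(S_n-S_0)^2\big)=0 .$$

Part (b) gives the Hurst exponent $7/8$ for squared returns. Part (d) says that $E|R_\tau|^q$ grows as $\tau^{(q+3)/4}$ for $q>3$. Part (e) is the moment scaling by which roughness is measured in [3], with exponent $1/4$. It covers $C_0L^{-2}\le u\le u_0$, and so reaches arbitrarily small scales as $L$ grows. Part (f) is a Zumbach effect with trends measured over $n$ price changes.

### Tools

For a simple random walk $W$ from $0$, let $\Lambda(y,n)=\#\{0\le i<n:W_i=y\}$ and $\Lambda^*(n)=\max_y\Lambda(y,n)$. We use Donsker's theorem and these standard facts [22].

- $\Pr(W_n=y)\le Cn^{-1/2}$, and $E\Lambda^*(n)^p\le Cn^{p/2}$ for each $p\ge1$.
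- For $1\le d\le\sqrt n$, $\Pr(\Lambda(0,n)\le d)\asymp d/\sqrt n$. The probability of avoiding a given point at distance $d$ for $n$ steps has the same order.
- An excursion from $0$ reaches distance $w$ with probability $1/w$. If it does, its number of visits to that distance is geometric with mean $2w$.
- Before hitting a given point at distance $w$, the walk visits any site at most $2w$ times on average.

We also use the Burkholder–Davis–Gundy (BDG) inequality [23]. If $\Phi$ is convex and increasing, $\Phi(0)=0$ and $\Phi(2x)\le C\Phi(x)$, then a martingale $M$ started at $0$ satisfies $E\Phi(\max|M|)\asymp E\Phi\big((\sum(\Delta M)^2)^{1/2}\big)$.

From now on $W_n=S_{-n}$ is the level path read backwards, and $(g_n,l_n,T_n)$ is the mark of the trader who entered $n$ rounds ago. We abbreviate $a=\tau^{1/4}$. Define

$$Q_j(y)=\#\{n\ge0:\ W_n=y,\ \ n+j<T_n,\ \ y-l_n<W_i<y+g_n\text{ for all }i\le n\}.$$

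This counts the traders anchored at $y$ in round $0$ whose threshold does not expire by round $j$. In particular $D_0=Q_0(0)$.

### The depth

**Lemma 1.** *$P^\circ(D_0\le d)\le Cd/L$ for all $d>0$, and $P^\circ(D_0=1)\ge c/L$. Moreover $E^\circ D_0^p\asymp L^p$ for each $p\ge1$.*

*Proof.* We have $D_0\le\Lambda(0,\kappa L^2)$. This gives the lower bound on the probability and the upper bounds on the moments.

Every visit of $W$ to $0$ made before time $L^2$ and before $|W|$ reaches $L$ is counted in $D_0$. So $D_0\le d$ requires that $\Lambda(0,L^2)\le d$, or that one of the first $\lfloor d\rfloor$ excursions reaches distance $L$. Each event has probability at most $Cd/L$. Taking $d=cL$ gives the lower bounds on the moments. ∎

Part (a) follows from (1) and Lemma 1. By (3) and summation over dyadic ranges of $D_0$, for all $d>0$ and $q>3$,

$$P(\sigma_0\ge1/d)\le\frac{Cd^3}{L^3},\qquad E[\sigma_0^2;\sigma_0\ge1/d]\le\frac{Cd}{L^3},\qquad E[\sigma_0^q;\sigma_0<1/d]\le\frac{Cd^{3-q}}{L^3}.\tag{4}$$

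For $q=3$ and $d\le L$ the last bound becomes $CL^{-3}\log(2L/d)$. Since $P(\sigma_0=1)\ge cL^{-3}$ and $v^4\le CL^{-4}$, we also have $\mathrm{Var}\,r_0^2\asymp L^{-3}$.

The next lemma says that a spell of depth $b$ lasts about $b^4$ ticks. Let $\mathcal F_t$ be the history up to tick $t$, including $\sigma_t$ but not $\varepsilon_t$.

**Lemma 2.** *(i) If $a\le L/4$, then $E\big[\sum_{s=t}^{t+\tau-1}\sigma_s^2\mid\mathcal F_t\big]\le Ca^2$, whatever the history.*

*(ii) There is a constant $K$ such that, for integers $1\le b\le L/3$,*
$$P\big(\sigma_s\ge1/(Kb)\text{ for all }0\le s\le b^4\big)\ge c\,(b/L)^3.$$

*Proof.* Let $b\le L/3$. Call a block of $m=6b^2$ consecutive rounds *confined* if its levels stay within $b$ of the first one. Given the past, this has probability at least some $c_*>0$.

A trader who enters during a confined block stays anchored throughout it, because $m<L^2$ and $2b<L$. The $j$th visit to a level therefore has depth at least $j$. If level $y$ is visited $n_y$ times, then

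$$\sum_{\text{block}}D_k^2\ge\frac13\sum_yn_y^3\ge\frac{m^3}{3(2b+1)^2}\ge8b^4 .$$

By (2), a confined block lasts at least $4b^4$ ticks with conditional probability at least $1/8$.

(i) Take $b=\lceil a\rceil$ and divide the rounds after the current one into blocks. Each block lasts at least $\tau$ ticks with conditional probability at least $c_*/8$. The expected number of rounds up to the end of the first such block is therefore at most $Cb^2$. Given its past, a round adds on average $D_k^2\cdot D_k^{-2}=1$ to $\sum\sigma_s^2$. The rest of the current round adds at most $1$ on average. This proves (i).

(ii) Work first under $P^\circ$. The backward walk reaches distance $2b$ in mean time $4b^2$. With probability at least $1/2$ it does so before visiting any site more than $K_1b$ times, for a large constant $K_1$. It then avoids $[-b,b]$ for $\kappa L^2$ steps with probability at least $cb/L$. On these events, each level in $[-b,b]$ holds at most $K_1b$ traders in round $0$.

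Independently, with probability at least $c_*/2$, the rounds $0,\dots,m-1$ are confined and visit no level more than $K_2b$ times. Put $K=K_1+K_2$. With probability at least $cb/L$, this block has depth at most $Kb$ throughout and lasts at least $4b^4$ ticks. It then contains at least $3b^4$ ticks from which the event in (ii) is seen. Averaging (3) over the $m$ rounds bounds its probability below by $v^2\,(cb/L)\,3b^4/m\ge c(b/L)^3$. ∎

### Clustered volatility

*Proof of (b).* Lemma 2(ii) with $b=\lceil a\rceil$ gives $E\sigma_0^2\sigma_\tau^2\ge c/(aL^3)$. This exceeds $2v^4$ when $u_0$ is small. Hence $\rho(\tau)\ge c/a$.

For the upper bound, distinguish three cases: $\sigma_0\ge1/a$; $\sigma_0<1/a\le\sigma_s$; and both below $1/a$. Use Lemma 2(i) in the first case and the Cauchy–Schwarz inequality in the third. Then by (4),

$$\sum_{s<\tau}E\sigma_0^2\sigma_s^2\le\Big(Ca^2+\frac{\tau}{a^2}\Big)E[\sigma_0^2;\sigma_0\ge1/a]+\tau E[\sigma_0^4;\sigma_0<1/a]\le\frac{Ca^3}{L^3}.$$

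Divide by $\mathrm{Var}\,r_0^2\asymp L^{-3}$. The last assertion follows from $\mathrm{Var}\,V_\tau=\mathrm{Var}\,r_0^2\sum_{|s|<\tau}(\tau-|s|)\rho(|s|)$. ∎

### Fat tails

*Proof of (c).* For $b>0$ split $R_\tau=R'+R''$, where $R'$ collects the ticks with $\sigma_s<1/b$. Both parts are sums of martingale differences. By BDG, Jensen's inequality and (4),

$$ER'^4\le\frac{C\tau^2}{bL^3},\qquad ER''^2\le\frac{C\tau b}{L^3}.$$

Markov's inequality gives

$$P(|R_\tau|>\sqrt\tau/b)\le C(b/L)^3\qquad(b>0).\tag{5}$$

With $b=1/(xv)$ this is the upper bound.

For the lower bound take an integer $b\in[a,L/3]$ and put $y=\sqrt\tau/(Kb)$. By Lemma 2(ii), $P(V_\tau\ge y^2)\ge c(b/L)^3$. Let $\Phi=\psi^2$ with $\psi(z)=\sqrt{1+z^2}-1$. Apply BDG, and then Doob's $L^2$ inequality to the submartingale $\psi(R_t/y)$. This gives

$$c(b/L)^3\le E\Phi(|R_\tau|/y)=\int_0^\infty\Phi'(z)\,P(|R_\tau|>zy)\,dz .$$

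We have $\Phi'(z)\le C\min(z^3,z)$, and (5) gives $P(|R_\tau|>zy)\le C(b/L)^3z^{-3}$. So the ranges $z<\eta$ and $z>1/\eta$ contribute at most $C\eta(b/L)^3$. The remaining range contributes at most $\Phi(1/\eta)P(|R_\tau|>\eta y)$. Fixing a small $\eta$ yields

$$P(|R_\tau|>\eta y)\ge c(b/L)^3 .$$

Now take $b=\lfloor c'L/x\rfloor$, with $c'\le1/3$ so small that $\eta y\ge xv\sqrt\tau$. The condition $b\ge a$ holds for $x^4u\le u_0$ if $u_0$ is small. ∎

*Proof of (d).* Integrating (c) gives all the lower bounds, and the upper bound for $q<3$.

Let $q\ge3$ and $p=q/2$. By BDG, $E|R_\tau|^q\le CEV_\tau^p$. Split $V_\tau=V'+V''$, where $V'$ collects the ticks with $\sigma_s<1/a$. Jensen's inequality gives $EV'^p\le\tau^pE[\sigma_0^q;\sigma_0<1/a]$. By (4) this is at most $Ca^{q+3}/L^3$, with an extra factor $\log(1/u)$ if $q=3$.

For an integer $j\ge1$, expand $V''^j$ over ordered times and apply Lemma 2(i) repeatedly to the last time, as in Kac's moment formula. This gives

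$$EV''^j\le j!\,(Ca^2)^{j-1}EV''\le Ca^{2j+3}/L^3 .$$

Hölder's inequality extends the last bound to real $j\ge1$, so $EV''^p\le Ca^{q+3}/L^3$. Dividing by $(v\sqrt\tau)^q\asymp a^{2q}/L^q$ gives $(L/a)^{q-3}=u^{-(q-3)/4}$. ∎

### Roughness

The profile $Q$ varies across levels roughly as a Brownian path does, and the price samples it along a random walk. The two square roots produce the exponent $1/4$.

For an interval of integers $J$, let $\Omega(J,m)$ be the oscillation (maximum minus minimum) of $Q_j(y)$ over $y\in J$ and $0\le j\le m$. Let $O_m=\max_{0\le k\le m}|D_k-D_0|$.

**Lemma 3.** *Let $1\le m\le L^2/2$, and let $J\subset[-L/4,L/4]$ have $w$ points. Then*
$$E^\circ\Omega(J,m)^2\le C(Lw+m),\qquad E^\circ O_m^2\le CL\sqrt m .$$

*Proof.* Define two indicators for the trader of age $n$.

- $\chi_n^+=1$ if $n<T_n$ and $W_0,\dots,W_n$ lie in the wide interval $(\min J-l_n,\ \max J+g_n)$.
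- $\chi_n^-=1$ if $n+m<T_n$ and $W_0,\dots,W_n$ lie in the narrow interval $(\max J-l_n,\ \min J+g_n)$.

Put $Q^\pm(y)=\sum_n\chi_n^\pm1\{W_n=y\}$, so that $Q^-\le Q_j\le Q^+$ on $J$. Fix $z\in J$ and let $\Gamma=Q^+(z)-Q^-(z)$. Then

$$\Omega(J,m)\le\mathrm{osc}_JQ^++\mathrm{osc}_JQ^-+\Gamma .$$

*The gap $\Gamma$.* The marks are identically distributed and independent of $W$. To bound $E^\circ\Gamma$ we may therefore fix one mark $(g,l,T)$ for all $n$. A visit counted in $\Gamma$ is then of one of two kinds.

- It has $T-m\le n<T$. Since $n\ge L^2/2$, the mean number of these visits is at most $Cm/L$.
- It occurs after $W$ leaves the narrow interval and before it leaves the wide one. At the first exit $W$ is within $w$ of an end of the wide interval, so the mean number of these visits is at most $2w$.

Starting from any counted visit, the mean number of visits to $z$ before time $\kappa L^2$ is at most $CL$. Hence $E^\circ\Gamma^2\le CL\,E^\circ\Gamma\le C(Lw+m)$.

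*The oscillations.* Fix either sign and let $p_n=E^\circ[\chi_n^\pm\mid W]$. The sequence $p_n\in[0,1]$ is adapted to $W$, nonincreasing, and zero for $n\ge\kappa L^2$. Put $\bar Q(y)=\sum_np_n1\{W_n=y\}$. The indicators are independent given $W$, so

$$E^\circ\sum_{y\in J}\big(Q^\pm(y)-\bar Q(y)\big)^2\le\sum_{y\in J}E^\circ\bar Q(y)\le CLw .$$

For $y<y'$ in $J$ let $f(x)=|x-y|-|x-y'|$. The conditional mean of $f(W_{n+1})-f(W_n)$ is $1\{W_n=y\}-1\{W_n=y'\}$, which is the discrete Tanaka formula. Therefore

$$\bar Q(y)-\bar Q(y')=\sum_np_n\big(f(W_{n+1})-f(W_n)\big)-M .$$

Here $M$ is a sum of martingale differences that are bounded by $2$ and vanish unless $y\le W_n\le y'$. Summation by parts bounds the first sum by $2(y'-y)$ in absolute value. By BDG,

$$E^\circ M^4\le CE^\circ\Big(\sum_{x=y}^{y'}\Lambda(x,\kappa L^2)\Big)^2\le CL^2(y'-y)^2 .$$

So $\|\bar Q(y)-\bar Q(y')\|_4\le C\sqrt{L(y'-y)}$. Dyadic chaining gives

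$$\|\mathrm{osc}_J\bar Q\|_4\le C\sum_{i\ge0:\ 2^i\le w}(w/2^i)^{1/4}(L2^i)^{1/2}\le C\sqrt{Lw}.$$

This proves the first bound.

*The depth.* Let $w^*=\max_{0\le k\le m}|S_k|$, which is independent of the past. If $w^*\le L/4$, no trader anchored in $[-w^*,w^*]$ reaches his gain or loss limit in rounds $1,\dots,m$. No trader entering in these rounds reaches his threshold by round $m$. Thus

$$D_k=Q_k(S_k)+\#\{1\le i\le k:S_i=S_k\}\qquad(0\le k\le m).\tag{6}$$

The first bound with $J=[-w^*,w^*]$ shows that this event contributes at most $C(L\sqrt m+m)\le CL\sqrt m$ to $E^\circ O_m^2$.

The event $w^*>L/4$ has probability at most $16m/L^2$. Also $O_m$ is at most the maximal local time of $S$ over the rounds $-\kappa L^2,\dots,m$, so $E^\circ O_m^4\le CL^4$. By Cauchy–Schwarz this event also contributes at most $CL\sqrt m$. ∎

*Proof of the upper bound in (e).* Let $\tau\ge L^2$ and $Y=\max_{0\le s\le\tau}|\log\sigma_s-\log\sigma_0|$. We claim that

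$$P(Y>y)\le C(u^{1/4}/y)^{3/2}\qquad(0<y\le1).\tag{7}$$

Put $\lambda=u^{1/4}/y$. We may assume $\lambda\le1/8$. Let $d=L\sqrt\lambda$ and $m=\lceil128\tau/d^2\rceil$. Since $1/\lambda\le\tau/d^2\le\lambda^3L^2$, we have $m\le L^2/2$.

If $D_0>d$, $O_m\le yD_0/2$ and $\theta_1+\dots+\theta_m\ge\tau$, then ticks $0,\dots,\tau$ lie in rounds $0,\dots,m$, and $Y\le y$. The first condition fails with probability at most $C\lambda^{3/2}$, by (4). For the second, (3) and Lemma 3 give

$$P(O_m>yD_0/2)\le\frac{4v^2}{y^2}E^\circ O_m^2\le\frac{C\sqrt m}{Ly^2}\le C\lambda^{3/2}.$$

If the first two conditions hold, each of $\theta_1,\dots,\theta_m$ is at least $d^2/8$ with probability at least $1/8$, independently. The third condition holds if $m/16$ of them are. It therefore fails with conditional probability at most $e^{-cm}\le e^{-c/\lambda}$. This proves (7).

Integrating (7) gives $E\min(Y,1)^q\le Cu^{q/4}$ for $q<3/2$. By (4) and $ED_0\le CL$, every moment of $\log(L\sigma_0)$ is bounded uniformly in $L$. Since $P(Y>1)\le Cu^{3/8}$ and $q/4<3/8$, Hölder's inequality gives

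$$E\big[|\log\sigma_\tau-\log\sigma_0|^q;\,Y>1\big]\le Cu^{q/4}.$$

This completes the upper bound.

Next, $|\sigma_s-\sigma_0|\le\max(\sigma_0,\sigma_s)\min(Y,1)$ for $s\le\tau$, and $E\sigma_0^{5/2}\le CL^{-5/2}$ by (4). Hölder's inequality with exponents $5/4$ and $5$ yields

$$E(\sigma_s-\sigma_0)^2\le CL^{-2}u^{1/20}\qquad(0\le s\le\tau,\ \ \tau\ge L^2).\tag{8}$$

We have $E\sigma_0\le v$, and Lemma 2(ii) gives $P(\sigma_0\ge2v)\ge c$. Hence $\mathrm{Var}\,\sigma_0\ge cL^{-2}$. Since $|r_t|=\sigma_t$, the correlation bound in (e) follows from (8). ∎

*Proof of the lower bound in (e).* Put $w=\lceil\sqrt\tau/L\rceil$. Then $L^2w^2/4\le\tau\le L^2w^2$ and $\sqrt{C_0}\le w\le2\sqrt{u_0}\,L$. We show that the depth at level $w$ differs from $D_0$, and then that the price can be near $w$ at tick $\tau$.

*Step 1. There is $c_1>0$ such that, with $h=c_1\sqrt{Lw}$,*
$$P^\circ\big(|Q_0(w)-D_0|\ge h\big)\ge c_1.\tag{9}$$

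Let $n=\lfloor\gamma L\rfloor$. For a small constant $\gamma$, with probability at least $3/4$ the first $n$ excursions of $W$ have total length below $L^2$ and stay in $(-L/2,L/2)$.

Let $\xi_i$ be the number of visits of $|W|$ to $w$ in excursion $i$. The events $\xi_i\ge w$ are independent and have probability at least $1/(2w)$. If $u_0$ is small then $n/w$ is large, so $\sum_{i\le n}\xi_i^2\ge nw/4$ with probability at least $3/4$.

Suppose both events occur, and condition on everything except the signs $e_1,\dots,e_n$ of these excursions. The signs are independent and fair. No trader anchored at $0$ or $w$ can reach a gain or loss limit during these excursions, and those who entered during them have not reached their thresholds. So

$$Q_0(w)-D_0=\tfrac12\sum_{i\le n}e_i\xi_i+\text{a term independent of the signs}.$$

By Paley–Zygmund, $|\sum e_i\xi_i|\ge\frac12(\sum\xi_i^2)^{1/2}$ with probability at least $3/16$. By symmetry, with probability at least $3/32$ this happens and the two terms do not have opposite signs. This proves (9).

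*Step 2.* Let $m=Aw^2$ and $J=\mathbb Z\cap[(1-\beta)w,(1+\beta)w]$. We choose constants in this order: $B$ large, $A$ a large integer, $\beta$ small, $C_0$ large, $u_0$ small. Consider the conditions on the past

$$|Q_0(w)-D_0|\ge h,\qquad \frac LB\le D_0\le BL,\qquad \Omega(J,m)\le\frac h4,\qquad \Omega([-2w,2w],m)\le\frac{L}{2B}.$$

By Lemmas 1 and 3, the last three fail with probabilities at most

$$C/B,\qquad C(\beta+1/w+Aw/L),\qquad CB^2(w/L+Aw^2/L^2).$$

Each can be made smaller than $c_1/4$. So all four conditions hold with $P^\circ$-probability at least $c_1/4$.

We ask the forward walk to stay in $[-2w,2w]$ up to round $m$, to lie in $J$ for $w^2/A\le k\le m$, and to visit no level more than $h/4$ times up to round $m$. By Donsker's theorem, the first two requirements have probability at least some $c(A,\beta)>0$ when $w$ is large. The third fails with probability at most $C\sqrt{Aw/L}\le c(A,\beta)/2$.

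All the conditions thus hold together with $P^\circ$-probability at least $c$. The same is true under $P$, by (3) and $D_0\ge L/B$. On this event (6) gives

$$\frac L{2B}\le D_k\le2BL\quad(0\le k\le m),\qquad |D_k-D_0|\ge\frac h2\quad(w^2/A\le k\le m).$$

Now condition on $S$ and the marks. Rounds $1,\dots,m$ have mean total length at least $A\tau/(4B^2)\ge2\tau$. By (2) they last at least $\tau$ ticks with probability at least $1/8$. Rounds $0,\dots,\lfloor w^2/A\rfloor$ have mean total length at most $B^2\tau(2/C_0+16/A)\le\tau/16$. They last more than $\tau$ ticks with probability at most $1/16$.

Hence, with conditional probability at least $1/16$, tick $\tau$ lies in a round $k\in[w^2/A,m]$. In that case

$$|\log\sigma_\tau-\log\sigma_0|\ge\frac{h}{4BL}\ge cu^{1/4}.$$

This proves the lower bound for every $q>0$. ∎

### Time asymmetry

*Proof of (f).* By (3), the future steps of $S$ are independent of $D_0$ under $P$. So the second covariance is zero.

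For the first, use (3) and the identity $W_n^2-n=2\sum_{j<n}W_j(W_{j+1}-W_j)$. They give

$$\mathrm{Cov}(\sigma_0^2,W_n^2)=-v^4E^\circ\big[D_0^2(W_n^2-n)\big]=v^4\sum_{j=1}^{n-1}E^\circ\big[|W_j|\,G_j\big].$$

Here, given the path and marks up to age $j$ with $W_j\neq0$, $G_j$ is the mean of $D_0^2$ when the next step is towards $0$, minus its mean when that step is away from $0$.

Say $W_j=x>0$; the other case is the same. Couple the two continuations as follows. The outward one runs independently from $x+1$ until it first hits $x-1$, and then copies the path and marks of the inward one. Each of its later visits to $0$ corresponds to an inward visit with the same mark, a smaller age and no larger a range of intervening prices. So $D^{\rm out}\le D^{\rm in}$, and $G_j\ge0$.

With probability at least $c/L$, independently of the inward continuation, the initial detour lasts more than $\kappa L^2$ steps. Then $D^{\rm in}-D^{\rm out}$ equals the number $U$ of traders older than $j$ counted in $D^{\rm in}$, and $(D^{\rm in})^2-(D^{\rm out})^2\ge U^2$.

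Suppose $\max_{i\le j}|W_i|\le L/2$. With probability at least $c$, the inward walk hits $0$ within $L^2/4$ steps and before reaching $L$. As in Lemma 1, with probability at least $1/2$ it then makes $cL$ visits to $0$ within $L^2/4$ further steps and before reaching $\pm L$. All these visits are counted in $U$. Hence $G_j\ge(c/L)L^2=cL$.

Since $2\sqrt j\le L/2$, we obtain

$$E^\circ\big[|W_j|G_j\big]\ge cL\,E^\circ\big[|W_j|;\ \max_{i\le j}|W_i|\le2\sqrt j\big]\ge cL\sqrt j .$$

Summing over $j$ and using $v^2\asymp L^{-2}$ proves (f). ∎

## Parameters' Analysis

The conditions on the marks impose no critical relation between parameters. Given any law with bounded thresholds, one may set

$$L=\min\big(g_{\min},\,l_{\min},\,\lfloor\sqrt{T_{\min}}\rfloor\big),\qquad \kappa=\lceil T_{\max}/L^2\rceil .$$

The ratio $\kappa$ affects only the constants, including the size $L_0$ from which the theorem applies. Gains, losses and thresholds may be correlated, and gains and losses need not be symmetric.

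The size $L$ sets the scaling ranges. With $N\asymp L^2$ traders, the cubic law for single trades extends to order $\sqrt N$ standard deviations, and the memory extends to order $N^2$ ticks. Cutoffs are unavoidable in a finite market, since $|r_t|\le1$ and the state is renewed after $\kappa L^2$ rounds.

When only a common threshold is imposed, the whole return distribution can be computed.

**Proposition.** *Let $g=l=\infty$ and $T=L^2$. If $L\to\infty$, $\tau\to\infty$ and $\tau/L^4\to0$, then $Z_\tau$ converges in distribution to the law with density*
$$\frac{2}{\pi(1+x^2)^2},$$
*the Student law with three degrees of freedom and unit variance.*

*Proof.* Here $D_0=\Lambda(0,L^2)$. Under $P^\circ$, $D_0/L$ converges in distribution to the absolute value of a standard Gaussian [22], and the moments converge by Lemma 1. Thus $Lv\to1$. By (3), under $P$ the ratio $D_0/L$ converges to a variable $\chi$ with density $\sqrt{2/\pi}\,z^2e^{-z^2/2}$ on $z>0$.

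Apply (8) with $\max(\tau,L^2)$ in place of $\tau$. It gives

$$E\Big(R_\tau-\sigma_0\sum_{s<\tau}\varepsilon_s\Big)^2=\sum_{s<\tau}E(\sigma_s-\sigma_0)^2=o(v^2\tau).$$

The signs $\varepsilon_0,\varepsilon_1,\dots$ are independent of $\sigma_0$. By the central limit theorem, $Z_\tau$ converges to an independent standard Gaussian divided by $\chi$. The density of this ratio is

$$\frac1\pi\int_0^\infty z^3e^{-z^2(1+x^2)/2}\,dz=\frac{2}{\pi(1+x^2)^2}.\qquad∎$$

None of the exponents can be adjusted, so they can be compared directly with published measurements. The tail exponent $3$ is the observed one [2]. The memory exponent $1/4$ lies in the range $0.2$–$0.4$ quoted in [1], and $7/8$ is close to the value $0.84$ reported for a real stock in [5]. Those two measurements concern absolute returns, whereas (b) concerns squared returns, so that comparison is only indicative. The roughness exponent $1/4$ is well below the Brownian value $1/2$, but above the estimates near $0.1$ in [3].

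## Conclusions

One class of traders with limits on gain, loss and time can produce much more than the two features simulated in [5]. If liquidity stays attached to entry prices, the market has a martingale price, the inverse cubic law, multiscaling, long memory, rough volatility and a Zumbach asymmetry. The exponents follow from linear market clearing and the local time of a random walk, with no assumed power law and no tuning.

The results concern the reduced market defined here, and the full program of [5] remains without a proof. The upper bound on $\rho$ is proved for its average over lags, and the roughness scaling for moments below $3/2$. The leverage effect, correlated order signs and budget constraints are not treated.
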